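\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\G{\Gamma}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\FV{\mathrm{FV}}
\newcommand\h[1]{\widehat{#1}}
\newcommand\rw{\hookrightarrow}
\newcommand\mi{\mathit}

\title{A short proof of type safety for rewrite rules\\ in dependent types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanqui proved that a rule of the $\lambda\Pi$-calculus modulo rewriting
preserves typing if its right-hand side has the expected type modulo the
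equations generated by its left-hand side. We give a simpler proof of this
theorem. Apart from the elementary properties of typing, which we also prove,
it uses one induction, with three cases. It needs injectivity of products
rather than confluence.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In the $\lambda\Pi$-calculus \cite{hhp}, types contain terms and are compared
up to $\beta$-conversion. The $\lambda\Pi$-calculus modulo rewriting \cite{cd},
on which Dedukti \cite{dedukti} is based, lets the user enlarge this conversion
with rewriting rules. Each rule then has to be checked: applying it to a
well-typed term should produce a term of the same type. Asking for its two sides
to have a common type would reject many useful rules, whose left-hand side has
no type at all.

\begin{example}[\cite{b20}]\label{ex-tail}
Let $N:\star$ be a type of numbers with $\mi{succ}:N\to N$, let $R:\star$ be a
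type of entries, and let $V:N\to\star$ be the family of vectors, with
\[
\mi{cons}:R\to\Pi n:N,\,V\,n\to V\,(\mi{succ}~n),\qquad
\mi{tail}:\Pi n:N,\,V\,(\mi{succ}~n)\to V\,n.
\]
The left-hand side of $\mi{tail}~n~(\mi{cons}~e~p~w)\rw w$ is ill-typed, as $n$
and $p$ are different variables. The rule is harmless nonetheless, because every
well-typed instance replaces $n$ and $p$ by convertible terms.
\end{example}

Blanqui \cite{b20} turned this observation into a general criterion. From a
left-hand side $l$ one computes a type $T$ and a set of equations, which may then
be simplified. His main theorem says that $l\rw r$ preserves typing if $r$ has
type $T$ modulo the resulting equations. The proof has two steps: a well-typed
instance of $l$ yields a solution of the equations, and this solution carries
the typing of $r$ back to the original calculus.

We keep these two steps and remove most of the work from each. In \cite{b20},
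the solution is built recursively. At each function symbol, one proves that the
arguments form a well-typed substitution, solves the equations of each argument,
and merges the solutions. We observe that there is nothing to build: one may fix
in advance \emph{any} type of sort $\star$ for the instance of each variable.
What is left is a statement about conversion alone, which can be checked one
application at a time, without typing the two sides of the equations. As for the
second step, it is an instance of the substitution lemma, whose usual proof works
unchanged between two calculi.

\bigskip\noindent
{\bf Outline.} Section~\ref{sec-lp} presents the calculus and proves the standard
facts about typing that we use, so that no result is taken from elsewhere.
Section~\ref{sec-sr} defines preservation of typing and patterns.
Section~\ref{sec-crit} states the criterion and contains the new proof
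(Lemma~\ref{lem-key} and Theorem~\ref{thm-main}). Section~\ref{sec-rel} compares
it with earlier work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\lambda\Pi$-calculus modulo rewriting}\label{sec-lp}

We use the calculus and the notations of \cite{b20}.

\begin{definition}[Calculus]
Given disjoint sets of sorts $\{\star,\Box\}$, function symbols $\cF$ and
variables $\cV$, with $\cV$ infinite, the terms are
\[
t,u ::= s\mid f\mid x\mid tu\mid\lambda x:t,u\mid\Pi x:t,u
\qquad(s\in\{\star,\Box\},\ f\in\cF,\ x\in\cV),
\]
up to renaming of bound variables. We write $\FV(t)$ for the set of free
variables of $t$. A substitution is a finite map from variables to terms. It is
applied on the right, avoiding capture, and $\rho\theta$ means $\rho$ followed
by $\theta$.

A calculus $(\cF,\cV,\Theta,\Sigma,\cR)$ gives each symbol $f$ a type $\Theta_f$
and a sort $\Sigma_f$, and has a set $\cR$ of pairs of terms, its rules. The
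relation $\rw$ is the union of $\beta$-reduction and of the closure of $\cR$
under contexts and substitutions. Conversion $\simeq$ is the equivalence
generated by $\rw$. It is closed under contexts and substitutions too.
\end{definition}

\begin{definition}[Typing]
An environment $\G$ is a sequence $x_1:A_1,\ldots,x_n:A_n$ with distinct
variables $x_i$. The judgment $\G\vdash t:T$ is defined in
Figure~\ref{fig-typing}. The \emph{declarations} of $\G$ are $\star:\Box$, the
pairs $f:\Theta_f$ for $f\in\cF$, and the pairs $x_i:A_i$.
\end{definition}

\begin{figure}[ht]
\caption{Typing rules, with $x\notin\G$ in (var) and (weak)\label{fig-typing}}
\begin{gather*}
\text{(ax)}~\frac{}{\vdash\star:\Box}\qquad
\text{(fun)}~\frac{\vdash\Theta_f:\Sigma_f}{\vdash f:\Theta_f}\qquad
\text{(var)}~\frac{\G\vdash A:s}{\G,x:A\vdash x:A}\\[2mm]
\text{(weak)}~\frac{\G\vdash t:T\quad\G\vdash A:s}{\G,x:A\vdash t:T}\qquad
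\text{(conv)}~\frac{\G\vdash t:T\quad\G\vdash U:s}{\G\vdash t:U}~(T\simeq U)\\[2mm]
\text{(prod)}~\frac{\G\vdash A:\star\quad\G,x:A\vdash B:s}{\G\vdash\Pi x:A,B:s}\qquad
\text{(abs)}~\frac{\G,x:A\vdash b:B\quad\G\vdash\Pi x:A,B:s}
                  {\G\vdash\lambda x:A,b:\Pi x:A,B}\\[2mm]
\text{(app)}~\frac{\G\vdash u:\Pi x:A,B\quad\G\vdash v:A}{\G\vdash uv:B\{(x,v)\}}
\end{gather*}
\end{figure}

By inspection of the rules, every variable free in a derivable judgment is
declared in its environment, and permuting variables maps derivations to
derivations of the same height. So bound variables, including those of (prod) and
(abs), can be chosen fresh. We always choose them so.

From now on, $\Lambda=(\cF,\cV,\Theta,\Sigma,\cR)$ is a fixed calculus such that:
\begin{itemize}\itemsep=0mm
\item[(H1)] $\vdash\Theta_f:\Sigma_f$ for all $f\in\cF$ (in particular,
  $\Theta_f$ is closed);
\item[(H2)] if $\Pi x:A,B\simeq\Pi x:A',B'$, then $A\simeq A'$ and $B\simeq B'$.
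\end{itemize}
Both hold in the setting of \cite{b20}, which assumes (H1), confluence of $\rw$,
and that left-hand sides are headed by function symbols. Indeed, a product is
then never a redex, so a common reduct of two products provides common reducts of
their components.

The three lemmas below are standard for Pure Type Systems \cite{barendregt}, and
their usual forms are used without proof in \cite{b20}.

\begin{lemma}[Inversion]\label{lem-inv}
Let $\G\vdash t:T$.
\begin{enumerate}[(a)]\itemsep=0mm
\item $\G\vdash c:C$ for every declaration $c:C$ of $\G$.
\item If $t$ is a sort, a symbol or a variable, then $\G$ has a declaration
  $t:C$, and $T\simeq C$.
\item If $t=uv$, then $\G\vdash u:\Pi x:A,B$, $\G\vdash v:A$ and
  $T\simeq B\{(x,v)\}$ for some $A$ and $B$.
\item If $t=\Pi x:A,B$, then $\G\vdash A:\star$, $\G_0,x:A\vdash B:s$ and
  $T\simeq s$ for some $s$ and some prefix $\G_0$ of $\G$.
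\item If $t=\lambda x:A,b$, then $\G_0,x:A\vdash b:B$ and $T\simeq\Pi x:A,B$ for
  some $B$ and some prefix $\G_0$ of $\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on the derivation. For empty $\G$, use (ax), or (fun) and (H1).
If the last rule is (var) or (weak), its premise on $A$ gives the new declaration
by (var), and the others by the induction hypothesis and (weak). The remaining
rules have a premise with environment $\G$.

(b)--(e) Follow the first premises of (weak) and (conv) upwards until another rule
is met. It concludes $\G_0\vdash t:T_0$ with $\G_0$ a prefix of $\G$ and
$T_0\simeq T$, and the shape of $t$ determines which rule it is. Replaying the
(weak) steps brings its premises in $\G_0$ back to $\G$.
\end{proof}

Suppose that a calculus $\Lambda'$ has symbols $\cF\cup X$ and variables
$\cV-X$, for some finite $X\subseteq\cV$. Since bound variables can be renamed
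away from $X$, its terms are those of $\Lambda$, and the substitutions of
$\Lambda$ act on them. We then say that $\Lambda'$ \emph{has the same terms} as
$\Lambda$, and we write $\simeq'$ and $\vdash'$ for its conversion and typing
relations.

\begin{lemma}[Substitution]\label{lem-subst}
Let $\Lambda'$ have the same terms as $\Lambda$, and let $\G\vdash't:T$. Let
$\theta$ be a substitution and $\Delta$ an environment of $\Lambda$ such that:
\begin{enumerate}[(i)]\itemsep=0mm
\item $\Delta\vdash c\theta:C\theta$ for every declaration $c:C$ of $\G$ in
  $\Lambda'$;
\item $u\simeq'v$ implies $u\theta\simeq v\theta$ (which is automatic if
  $\Lambda'=\Lambda$).
\end{enumerate}
Then $\Delta\vdash t\theta:T\theta$.
\end{lemma}

\begin{proof}
By induction on the derivation, for all $\Delta$. The cases (ax), (fun) and (var)
are given by (i), and (weak) by the induction hypothesis for its first premise.
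For (app) and (conv), apply the same rule to the induction hypotheses, using
$B\{(x,v)\}\theta=B\theta\{(x,v\theta)\}$ and (ii) respectively.

For (prod) and (abs), the induction hypothesis for the premise in $\G$ gives
$\Delta\vdash A\theta:\star$, directly for (prod) and through
Lemma~\ref{lem-inv}(d) for (abs). As $x$ is fresh, (weak) and (var) show that (i)
holds for $\G,x:A$ and $\Delta,x:A\theta$. So the induction hypothesis applies to
the other premise, and the same rule concludes.
\end{proof}

\begin{lemma}[Correctness and uniqueness of types]\label{lem-types}
Let $\G\vdash t:T$.
\begin{enumerate}[(a)]\itemsep=0mm
\item $\G\vdash T:s$ for some $s$, or else $T$ is a sort and $t$ is $\star$ or a
  product.
\item If $\G'\vdash t:T'$, where $\G$ and $\G'$ agree on the variables that both
  declare, then $T\simeq T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on the derivation. The rules (ax) and (prod) give the second
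alternative. In (fun), (abs) and (conv), the claim is a premise. In (var) and
(weak), it follows by (weak) from the premise and from the induction hypothesis
respectively. In (app), $\Pi x:A,B$ is typable in $\G$ by the induction
hypothesis, so $\G_0,x:A\vdash B:s$ by Lemma~\ref{lem-inv}(d).
Lemma~\ref{lem-subst} then gives $\G\vdash B\{(x,v)\}:s$, its condition (i)
following from $\G\vdash v:A$ and Lemma~\ref{lem-inv}(a).

(b) By induction on the size of $t$, inverting both judgments. A sort, symbol or
variable has the same declaration on both sides. For a product or an abstraction,
apply the induction hypothesis to its body. For $t=uv$, the induction hypothesis
for $u$ gives $\Pi x:A,B\simeq\Pi x:A',B'$. Hence $B\simeq B'$ by (H2), and
$T\simeq B\{(x,v)\}\simeq B'\{(x,v)\}\simeq T'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subject-reduction}\label{sec-sr}

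A rule $l\rw r$, with $\FV(r)\subseteq\FV(l)$, \emph{preserves typing} if
$\G\vdash l\sigma:A$ implies $\G\vdash r\sigma:A$, for all $\G$, $\sigma$ and
$A$. The criterion applies to rules whose left-hand side is first-order in the
following sense.

\begin{definition}[Pattern]
The variables are partitioned into algebraic and non-algebraic ones, and
$y\mapsto\h y$ is a fixed injection from the former to the latter. The algebraic
terms are the algebraic variables and the terms $ft_1\ldots t_n$ ($n\ge0$) such
that $t_1,\ldots,t_n$ are algebraic and $\Theta_f$ begins with at least $n$
products. A pattern is an algebraic term other than a variable. For a pattern
$l$, we put $X_l=\{y,\h y\mid y\in\FV(l)\}$.
\end{definition}

The variable $\h y$ stands for the unknown type of $y$. Variables may be repeated
in a pattern. In \cite{b20}, the symbols occurring in the arguments of a pattern
must also have sort $\star$, a restriction that we do not need.

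Subterms are understood with respect to binary application, so
$ft_1\ldots t_i$ is a subterm of $ft_1\ldots t_n$ for $i\le n$. Every subterm of
a pattern is algebraic, and every variable $y$ of a pattern occurs in a subterm
of the form $uy$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A short proof of the subject-reduction criterion}\label{sec-crit}

We first show that a well-typed instance of a pattern solves its constraints, and
then apply the substitution lemma to this solution. The definitions of this
section are Blanqui's.

\subsection{Solving the typability constraints}

\begin{definition}[Typability constraints]
Each algebraic term $t$ is assigned a term $T_t$ and a set of equations $\cD_t$,
written $t\uparrow T_t[\cD_t]$, by $y\uparrow\h y[\emptyset]$ and
\[
\frac{\Theta_f=\Pi x_1:P_1,\ldots,\Pi x_n:P_n,U\qquad
      t_i\uparrow A_i[\cD_i]\quad(1\le i\le n)}
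     {ft_1\ldots t_n\uparrow
      U\rho\,\bigl[\,\bigcup_{i}(\cD_i\cup\{A_i=P_i\rho\})\,\bigr]}
\]
where $\rho=\{(x_1,t_1),\ldots,(x_n,t_n)\}$. For a set of equations $\cE$, we
write $\theta\models\cE$ if $a\theta\simeq b\theta$ for every equation $a=b$ of
$\cE$.
\end{definition}

This rule can be read one argument at a time. For $n=0$, it gives $T_f=\Theta_f$
and $\cD_f=\emptyset$. For $n>0$, let $u=ft_1\ldots t_{n-1}$ and $v=t_n$, and let
$\rho'$ be $\rho$ without its last pair. The rule for $u$ gives
$T_u=\Pi x_n:P_n\rho',U\rho'$. As the $x_i$ are distinct and fresh, we have
$P_i\rho=P_i\rho'$ for all $i$, and $U\rho=U\rho'\{(x_n,v)\}$. Thus, for every
algebraic term $uv$, there are $P$ and $Q$ such that
\begin{equation}\label{eq-app}
T_u=\Pi x:P,Q,\qquad T_{uv}=Q\{(x,v)\},\qquad
\cD_{uv}=\cD_u\cup\cD_v\cup\{T_v=P\}.
\end{equation}
Since the $\Theta_f$ are closed, the free variables of $\cD_l$ all belong to
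$X_l$.

\begin{example}\label{ex-constr}
The pattern $l=\mi{tail}~n~(\mi{cons}~e~p~w)$ has $T_l=V\,n$. Each of its five
applications contributes one equation to $\cD_l$:
\[
\h n=N,\quad\h e=R,\quad\h p=N,\quad\h w=V\,p,\quad
V\,(\mi{succ}~p)=V\,(\mi{succ}~n).
\]
\end{example}

\begin{lemma}\label{lem-key}
Let $l$ be a pattern and $\G\vdash l\sigma:A$. There is a substitution $\theta$
such that $\theta\models\cD_l$, $A\simeq T_l\theta$ and, for all $y\in\FV(l)$,
\begin{equation}\label{eq-var}
y\theta=y\sigma,\qquad\G\vdash y\theta:\h y\theta,\qquad\G\vdash\h y\theta:\star.
\end{equation}
\end{lemma}

\begin{proof}
By inversion, $t\sigma$ is typable in $\G$ for every subterm $t$ of $l$. For each
$y\in\FV(l)$, pick a subterm $uy$ of $l$. Inversion gives
$\G\vdash u\sigma:\Pi x:A_y,B_y$ and $\G\vdash y\sigma:A_y$. This product is
typable by Lemma~\ref{lem-types}(a), so $\G\vdash A_y:\star$ by inversion. Put
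$y\theta=y\sigma$ and $\h y\theta=A_y$. Then (\ref{eq-var}) holds.

We prove by induction on the subterms $t$ of $l$ that \emph{$\theta\models\cD_t$
and every type of $t\theta$ in $\G$ is convertible to $T_t\theta$}. Since
$t\theta=t\sigma$, there is at least one such type, and the case $t=l$ gives the
lemma.
\begin{itemize}
\item Case $t=y$. Here $\cD_t=\emptyset$, and every type of $y\theta$ is
  convertible to $\h y\theta$ by Lemma~\ref{lem-types}(b).
\item Case $t=f$. Here $\cD_t=\emptyset$, and every type of $f$ is convertible to
  $\Theta_f=\Theta_f\theta$ by inversion.
\item Case $t=uv$, with $P$ and $Q$ as in (\ref{eq-app}). Let
  $\G\vdash t\theta:C$. By inversion, $\G\vdash u\theta:\Pi x:P',Q'$,
  $\G\vdash v\theta:P'$ and $C\simeq Q'\{(x,v\theta)\}$. By the induction
  hypothesis, $\theta\models\cD_u\cup\cD_v$,
  $\Pi x:P',Q'\simeq\Pi x:P\theta,Q\theta$ and $P'\simeq T_v\theta$. Now (H2)
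  gives
  \[
  T_v\theta\simeq P'\simeq P\theta\qquad\text{and}\qquad
  C\simeq Q\theta\{(x,v\theta)\}=T_{uv}\theta.
  \]
  The first conversion is the one remaining equation of $\cD_{uv}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Typing the right-hand side modulo the constraints}

\begin{definition}[Extended calculus]
Let $l$ be a pattern and $\cE$ a set of equations, and rename the variables of
$\cR$ away from $X_l$. The calculus $\Lambda_{l,\cE}$ is obtained from $\Lambda$
by turning the elements of $X_l$ into function symbols and adding the equations
of $\cE$, in both directions, to the rules. For $y\in\FV(l)$, the symbol $y$ has
type $\h y$ and sort $\star$, and the symbol $\h y$ has type $\star$ and sort
$\Box$. We write $\vdash_{l,\cE}$ for typing in this calculus.
\end{definition}

\begin{definition}[Valid simplification]
A relation $\leadsto$ between sets of equations is valid if $\cD\leadsto\cD'$ and
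$\theta\models\cD$ always imply $\theta\models\cD'$.
\end{definition}

We can now prove Theorem~22 of \cite{b20}. Theorem~19 of that paper is the case
$\cE=\cD$.

\begin{theorem}[Preservation of typing]\label{thm-main}
Let $l$ be a pattern, $r$ a term with $\FV(r)\subseteq\FV(l)$, and $\leadsto$ a
valid relation. If $l\uparrow T[\cD]$, $\cD\leadsto^*\cE$ and
$\vdash_{l,\cE}r:T$, then $l\rw r$ preserves typing in $\Lambda$.
\end{theorem}

\begin{proof}
Let $\G\vdash l\sigma:A$, and take $\theta$ as in Lemma~\ref{lem-key}. We apply
Lemma~\ref{lem-subst} to $\vdash_{l,\cE}r:T$, with $\Lambda'=\Lambda_{l,\cE}$ and
$\Delta=\G$.
\begin{enumerate}[(i)]
\item The declarations $y:\h y$ and $\h y:\star$ are covered by (\ref{eq-var}).
  The others are unchanged by $\theta$, and hold in $\G$ by
  Lemma~\ref{lem-inv}(a).
\item It suffices to consider one rewriting step of $\Lambda_{l,\cE}$. A step by
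  $\beta$ or $\cR$ is a step of $\Lambda$, and remains one after applying
  $\theta$. Any other step exchanges subterms $a\rho$ and $b\rho$, where $a=b$ is
  in $\cE$ and $\rho$ does not act on $X_l$. The substitutions $\rho\theta$ and
  $\theta$ agree on $X_l$, so $\rho\theta\models\cD$. By validity,
  $\rho\theta\models\cE$. Hence $a\rho\theta\simeq b\rho\theta$, which is enough
  since $\simeq$ is closed under contexts.
\end{enumerate}
Therefore $\G\vdash r\theta:T\theta$, where $r\theta=r\sigma$ and
$T\theta\simeq A$. As $l\sigma$ is a symbol or an application,
Lemma~\ref{lem-types}(a) gives $\G\vdash A:s$, and (conv) gives
$\G\vdash r\sigma:A$.
\end{proof}

\begin{example}
Suppose that $\rw$ is confluent and that no rule is headed by $V$ or
$\mi{succ}$. It is then valid to replace the last equation of
Example~\ref{ex-constr} by $p=n$. In the resulting extended calculus, $n$ has
type $N$, so $V\,n$ has type $\star$. Moreover, the type $\h w$ of $w$ is
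convertible to $V\,p$, hence to $V\,n$. So $w$ has type $V\,n$, and the rule of
Example~\ref{ex-tail} preserves typing.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related works and conclusion}\label{sec-rel}

Barbanera, Fern\'andez and Geuvers \cite{bfg} studied subject-reduction for
dependent types with rewriting, and the role that injectivity of products plays
in it. Blanqui \cite{b05} gave conditions that allow ill-typed left-hand sides.
Saillard \cite{saillard} developed such conditions for the $\lambda\Pi$-calculus
modulo rewriting. He already derived uniqueness of types, and his own criteria,
from a typed form of (H2) instead of confluence. Leray, Gilbert, Tabareau and
Winterhalter \cite{rewster} give a criterion for Coq based on bidirectional
typing, where it is usual to treat arguments one at a time, as in (\ref{eq-app}).
Lemma~\ref{lem-subst} is a version of the preservation of typing by theory
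morphisms, which is classical for LF \cite{hst} and is proved for the calculus
with rewriting by Traversi\'e and Rabe \cite{tr}.

The closest work is \cite{b20}. The criterion, the theorem and the division of
the proof into two steps all come from there, and we know of no other published
proof of the theorem. The two proofs differ as follows.

\begin{itemize}
\item Our Lemma~\ref{lem-key} corresponds to the completeness part of Lemma~15 of
  \cite{b20}. The induction there needs each argument to be typed by its expected
  type, and this type to have sort $\star$. This takes three preliminary results
  on iterated products and applications (Lemma~12, Corollary~13 and Lemma~14),
  and the fact that $\star$ and $\Box$ are not convertible. Our induction never
  asks whether $P\theta$ or $Q\theta$ is typable, and these results have no
  counterpart in our proof.

\item The original induction produces one substitution per argument. These are
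  merged, the merged substitution is shown to be a well-typed solution, and the
  reasoning is repeated for the head of the pattern. We have a single
  substitution, fixed before the induction starts. Neither repeated variables nor
  the head require a separate case.

\item The proof of Theorem~19 of \cite{b20} contains an induction on typing
  derivations, in addition to those behind the weakening and substitution lemmas
  that it relies on. Here Lemma~\ref{lem-subst} is proved once and serves both as
  the ordinary substitution lemma and for the return from $\Lambda_{l,\cE}$ to
  $\Lambda$. The only weakening we use is the rule (weak).
\end{itemize}

The resulting statement is slightly more general than the original: confluence is
replaced by (H2), and the sorts of the symbols in a pattern are unrestricted. The
proof also covers simplifications that introduce variables outside $X_l$, for
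which $\cE$ is not closed in $\Lambda_{l,\cE}$. Deciding the hypothesis
$\vdash_{l,\cE}r:T$ is a separate question, on which the theorem does not depend.
We refer to \cite[Section~4.4]{b20} for its treatment by Knuth-Bendix completion,
and to \cite{wu} for an implementation of the criterion.

\end{document}
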